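\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\newenvironment{tabel}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm\bf\Roman{enumi}.}}}{\end{enumerate}}
\newenvironment{subtabel}{\begin{enumerate}\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}}{\end{enumerate}}

\newcommand{\Ri}{\mathbf{R}}
\newcommand{\Ni}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

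\begin{center}
{\Large\bf Diffusion on $L_p$ determines the local geometry}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $1<p<\infty$ and $p\neq2$. We show that two Riemannian manifolds whose heat semigroups on $L_p$ are similar are locally isometric on dense open sets. Nothing is assumed about the intertwining isomorphism. Complete analytic manifolds then have the same universal covering, and a generic compact manifold is determined up to isometry. A counterexample shows that the statement on coverings fails without analyticity.
\end{abstract}

\section{Introduction}

Kac \cite{Kac} asked how much of a shape can be recovered from the eigenvalues of its Laplacian. Two compact Riemannian manifolds have the same eigenvalues precisely when their heat semigroups on $L_2$ are similar, and this leaves the geometry far from determined. After Milnor's flat tori \cite{Mil}, Sunada \cite{Sun} gave a general construction of isospectral manifolds with a common finite covering. Gordon \cite{Gor} found isospectral manifolds without any isometric open subsets, and Schueth \cite{Sch} found simply connected isospectral manifolds which are not isometric.

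Arendt \cite{Are} showed that Euclidean domains are determined if the intertwining operator is an order isomorphism, or an isometry of $L_p$ with $p\neq2$. Arendt, Biegert and ter Elst \cite[Theorem~1.1]{ABE} proved that two connected manifolds, regular in capacity, are isometric as soon as a lattice homomorphism with dense range intertwines their heat semigroups on $L_p$; see also \cite{AE}. Since then graphs \cite{KLSW}, general Dirichlet forms \cite{LSW} and disjointness preserving operators \cite{AK} have been treated. In all these results the hypothesis makes the intertwining operator a weighted composition operator from the outset, and so it supplies a map between the two spaces. Our aim is to remove this hypothesis altogether when $1<p<\infty$ and $p\neq2$.

\smallskip

All Riemannian manifolds are smooth and $\sigma$-compact and have no boundary, but they need not be complete. As in \cite{ABE}, we write $|\cdot|$ for the Riemannian measure, $\Delta_j\geq0$ for the Dirichlet Laplace--Beltrami operator on $(M_j,g_j)$ and $S^{(j)}$ for the heat semigroup on the real space $L_p(M_j)$. Two manifolds are {\bf isomorphic} if there is an isometry from one onto the other. The semigroups are {\bf similar on $L_p$} if there is a bounded invertible operator $U\colon L_p(M_1)\to L_p(M_2)$ with
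\begin{equation}\label{e:int}
US^{(1)}_t=S^{(2)}_tU\qquad(t>0).
\end{equation}
A manifold is {\bf analytic} if its metric is real analytic in a compatible analytic atlas. We call $M$ {\bf somewhere asymmetric} if it has a non-empty open subset $O$ such that every local isometry from an open subset of $O$ into $M$ is the inclusion. On a compact manifold of dimension at least two a generic metric has this property, even with $O=M$ (see \cite{Sun}, \cite{Heb}).

Our main result reads as follows.

\begin{thm}\label{t:main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be connected Riemannian manifolds and let $p\in(1,\infty)\setminus\{2\}$. Suppose that $U\colon L_p(M_1)\to L_p(M_2)$ is a bounded invertible operator satisfying \eqref{e:int}.
\begin{tabel}
\item The manifolds have the same dimension. Every point of a dense open subset of $M_1$ has a neighbourhood which is isometric to an open subset of $M_2$, and vice versa.
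\item If both manifolds are complete and one is analytic, then their universal coverings are isomorphic. If they are also compact, then they have a common finite Riemannian covering.
\item If both manifolds are compact and one is somewhere asymmetric, then they are isomorphic.
\item If both manifolds are complete and $\|U\|\,\|U^{-1}\|<\kappa_p$, then they are isomorphic. Here $\kappa_p>1$ depends only on $p$.
\end{tabel}
\end{thm}

Statements I--III hold for complex scalars too, with the same proof. The following special case of Statement~II should be compared with \cite[Corollary~1.2]{ABE}.

\begin{cor}
Let $p\in(1,\infty)\setminus\{2\}$. Two complete simply connected Riemannian manifolds, one of which is analytic, are isomorphic if and only if their heat semigroups are similar on $L_p$.
\end{cor}

We next discuss to what extent Theorem~\ref{t:main} is optimal. Gordon's examples show that it fails for $p=2$. The semigroups of a Sunada pair are intertwined by a unitary transplantation \cite{Ber}. This operator and its inverse are locally finite linear combinations of compositions with isometries, so they are bounded on every $L_p$. Since there are non-isomorphic Sunada pairs of hyperbolic surfaces, a common covering cannot be improved to an isometry in Statement~II. By interpolation the same pairs force $\kappa_p\to1$ as $p\to2$.

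It is natural to expect that Statement~II holds without analyticity. Our second result shows that it does not.

\begin{thm}\label{t:counter}
Let $p\in(1,\infty)$. There are two complete non-isomorphic Riemannian metrics on $\Ri^4$ whose heat semigroups are similar on $L_p$. For complex scalars there are such metrics on $\Ri^3$ which are Euclidean outside a compact set and arbitrarily $C^\infty$-close to the Euclidean metric.
\end{thm}

We do not know whether analyticity can be omitted in Statement~II for compact manifolds. We do not determine the best constant $\kappa_p$, and we do not treat $p=1$.

The proof of Theorem~\ref{t:main} has to produce maps between the manifolds out of an arbitrary operator. Zelditch \cite{Zel} related intertwining operators to the geodesic flows, assuming that they are Fourier integral operators. We work with a semiclassical measure of the kernel of $U$, which needs no such assumption. In Section~\ref{S2} we construct this measure and transfer to it the square function estimates for $U$. In Section~\ref{S3} we deduce that it is carried by countably many graphs. Theorem~\ref{t:main} follows in Section~\ref{S4}. Section~\ref{S5}, which is independent of the others, contains the proof of Theorem~\ref{t:counter}.

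\section{Square functions}\label{S2}

In this section and the next the scalars are complex, $p\in(2,\infty)$, and $U$ is a bounded invertible operator satisfying \eqref{e:int}. Put $d_j=\dim M_j$ and
\[
\alpha=\|U^{-1}\|^{-1},\qquad\beta=\|U\|,\qquad s=p/2>1,\qquad r=p'/2<1,
\]
where a prime on an exponent denotes the dual exponent. Each fibre $S_xM_1$ of the unit tangent bundle carries its invariant probability measure $dv$, and $\lambda=dv\,dx$ is the Liouville measure. For a function $a$ on $SM_1$ let $\bar a(x)=\int a(x,v)\,dv$. Points of $SM_1\times SM_2$ are written $(x,v,y,w)$, and $\Phi_t$ is the product of the two geodesic flows. In general it is only a local flow.

The next theorem contains everything that we shall need to know about $U$.

\begin{thm}\label{t:measure}
One has $d_1=d_2$, and there is a Radon measure $\nu$ on $SM_1\times SM_2$ with the following properties.
\begin{subtabel}
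\item $\nu(\Phi_tP)=\nu(P)$ for every Borel set $P$ in the domain of $\Phi_t$.
\item $\nu(N\times SM_2)=0$ whenever $\lambda(N)=0$. If $a\geq0$ is a Borel function on $SM_1$ and $\bar a\in L_s$, then the image of $a\nu$ on $M_2$ has a density $Ta$, and
\[
\alpha^2\|\bar a\|_s\leq\|Ta\|_s\leq\beta^2\|\bar a\|_s .
\]
\item If moreover $a$ vanishes outside $SE$, where $E\subset M_1$ is open, then for all Borel $F\subset M_2$
\[
\|\one_FTa\|_s\leq\|\one_FU\one_E\|^2\,\|\bar a\|_s .
\]
\item For open relatively compact $F\subset M_2$ let $m_F$ be the density of the image of $\one_F(y)\nu$ on $M_1$. Then $\int_Km_F^{\,r}\leq C_K|F|$ for each compact $K\subset M_1$, with $C_K$ independent of $F$.
\end{subtabel}
\end{thm}

We use two vector valued inequalities \cite[Sections~5.5 and~5.6]{Gra}. By the Marcinkiewicz--Zygmund theorem, an operator between $L_p$-spaces extends with the same norm to functions with values in a Hilbert space. By the Fefferman--Stein theorem, the Hardy--Littlewood maximal operator is bounded on $L_q(\Ri^d;\ell_2)$ for $1<q<\infty$.

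For semiclassical analysis we refer to \cite{Zwo}. If $M$ has dimension $d$ and $a\in C_c^\infty(T^*M)$, let $A_h$ be a quantization of $a$, formed in finitely many charts. Its kernel can be taken with support in $K\times K$, where $K$ is any compact neighbourhood of the projection of $\supp a$. It satisfies
\begin{equation}\label{e:ker}
|A_h(x,x')|\leq C_Nh^{-d}\bigl(1+d_M(x,x')/h\bigr)^{-N}
\end{equation}
for every $N$. Moreover, uniformly in $x'$ as $h\downarrow0$,
\begin{equation}\label{e:diag}
N^a_h(x'):=(2\pi h)^d\int|A_h(x,x')|^2\,dx\longrightarrow N^a(x'):=\int|a(x',\xi)|^2\,d\xi .
\end{equation}

Let $k$ be the Schwartz kernel of $U$, so that $\langle k,\varphi\otimes\psi\rangle=\int(U\varphi)\psi$, and set $u_h=(2\pi h)^{d_1/2}k$. Test functions belong to the domains of the generators. Hence \eqref{e:int} gives
\begin{equation}\label{e:ultra}
(\Delta_1\otimes I-I\otimes\Delta_2)u_h=0 .
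\end{equation}

\begin{lemma}\label{l:nu0}
There are a Radon measure $\nu_0$ on $T^*M_1\times T^*M_2$ and a sequence $h\to0$ along which $\|C_hu_h\|_2^2\to\int|c|^2\,d\nu_0$ for every compactly supported symbol $c$. The measure is carried by $\{|\xi|=|\eta|\}$ and is invariant under the Hamiltonian flow of $|\xi|^2-|\eta|^2$.

If $E\subset M_1$ is open and $a\in C_c^\infty(T^*E)$, then the image of $|a|^2\nu_0$ on $M_2$ has a density $G^a$, and for all Borel $F\subset M_2$
\[
\alpha^2\|N^a\|_s\leq\|G^a\|_s,\qquad\|\one_FG^a\|_s\leq\|\one_FU\one_E\|^2\,\|N^a\|_s .
\]
\end{lemma}

\begin{proof}
Observe that $((A_h\otimes I)k)(x,y)=(UA_h(x,\cdot))(y)$. Put
\[
G^a_h(y)=\int|((A_h\otimes I)u_h)(x,y)|^2\,dx .
\]
Apply the Marcinkiewicz--Zygmund theorem to $U^{-1}$ and to $\one_FU\one_E$, the Hilbert space being a direct sum of copies of $L_2(M_1)$. For every finite convex combination this gives
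\begin{equation}\label{e:MZ}
\alpha^2\Bigl\|\sum c_nN^a_{h_n}\Bigr\|_s\leq\Bigl\|\sum c_nG^a_{h_n}\Bigr\|_s,
\qquad\|\one_FG^a_h\|_s\leq\|\one_FU\one_E\|^2\,\|N^a_h\|_s .
\end{equation}
In particular $(A_h\otimes I)u_h$ is bounded in $L_{2,\loc}$. So $(A_h\otimes B_h)u_h$ is bounded in $L_2$ for all $b\in C_c^\infty(T^*M_2)$. As $k$ is a fixed distribution, compactly supported smoothing operators of size $O(h^\infty)$ map $u_h$ to $O(h^\infty)$. By ellipticity, $C_hu_h$ is therefore bounded in $L_2$ for every compactly supported symbol $c$.

Given a compact part of phase space, take $C_h$ microlocally equal to the identity near it. Then $C_hu_h$ is bounded in $L_2$ and solves \eqref{e:ultra} up to $O(h^\infty)$ microlocally near that part. Such a family has a semiclassical defect measure, which on that part is carried by the characteristic set and is invariant under the Hamiltonian flow \cite[Theorems~5.2--5.4]{Zwo}. A diagonal argument yields $\nu_0$.

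By \eqref{e:ultra}, the family $(A_h\otimes h^2\Delta_2)u_h=(A_hh^2\Delta_1\otimes I)u_h$ is bounded in $L_{2,\loc}$ as well. Let $f\in C_c^\infty(M_2)$ and let $b$ be $f(y)$ times a smooth cut-off to $|\eta|\leq R$. The elliptic estimate on $M_2$ gives
\[
\limsup_{h\to0}\|(A_h\otimes(f-B_h))u_h\|_2\leq CR^{-2}.
\]
Letting $R\to\infty$ we obtain $\int|f|^2G^a_h\to\int|a|^2|f|^2\,d\nu_0$. Since $G^a_h$ is bounded in $L_s$, it converges weakly in $L_s$, and the limit is the required density $G^a$. The upper bound follows from \eqref{e:diag} and \eqref{e:MZ}. By Mazur's theorem, convex combinations of tails of the sequence converge to $G^a$ in norm. Hence the lower bound follows too.
\end{proof}

The same argument, applied to the transpose of $U$, leads to an exponent less than one.

\begin{lemma}\label{l:dual}
One has $d_1=d_2$. If $a\in C_c^\infty(T^*M_1)$ and $b\in C_c^\infty(T^*M_2)$, then the image of $|a|^2|b|^2\nu_0$ on $M_1$ has a density $m$, and $\|m\|_r\leq C_a\|N^b\|_r$ with $C_a$ independent of $b$.
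\end{lemma}

\begin{proof}
The functions $m_h(x)=\int|((A_h\otimes B_h)u_h)(x,y)|^2\,dy$ have supports in a fixed compact set, and they converge as measures to the image in question. The operators $B_h$ are uniformly bounded on $L_2$ and have kernels supported in a fixed compact set. Hence for $0\leq f\in L_s(M_1)$, H\"older's inequality, the Marcinkiewicz--Zygmund theorem and \eqref{e:ker} give
\[
\int fm_h\leq Ch^{d_1}\Bigl\|\int f(x)|UA_h(x,\cdot)|^2dx\Bigr\|_s
\leq Ch^{d_1}\Bigl\|\int f(x)|A_h(x,\cdot)|^2dx\Bigr\|_s\leq C\|f\|_s .
\]
So $m_h$ converges weakly in $L_{s'}$ to a function $m$. Convex combinations of tails converge to $m$ in $L_{s'}$, and then also in $L_r$.

Next, $((I\otimes B_h)k)(x,y)=(U^tB_h(y,\cdot))(x)$, and the transpose $U^t$ is bounded on $L_{p'}$. By \eqref{e:ker} the operators $A_h$ are dominated, in charts, by the maximal operator. The two vector valued inequalities on $L_{p'}$ imply that
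\[
\Bigl\|\sum c_nh_n^{d_2-d_1}m_{h_n}\Bigr\|_r\leq C_a\Bigl\|\sum c_nN^b_{h_n}\Bigr\|_r .
\]
If $d_1>d_2$, then $m=0$ for all $a$ and $b$. Thus $\nu_0=0$, contrary to Lemma~\ref{l:nu0}. So $d_1\leq d_2$, and equality follows by considering $U^{-1}$. The last display now gives the estimate.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:measure}]
Fix a real $\chi\in C_c^\infty(0,\infty)$ with $\int_{\Ri^{d_1}}\chi(|\xi|)^2d\xi=1$. Identify vectors with covectors, and let $\nu$ be the image of $\chi(|\xi|)^2\nu_0$ under
\[
(x,\xi,y,\eta)\mapsto(x,\xi/|\xi|,y,-\eta/|\eta|).
\]
Since $|\xi|=|\eta|$ is conserved by the Hamiltonian flow, (i) holds.

Apply Lemma~\ref{l:nu0} to $\chi(|\xi|)a_0(x,\xi/|\xi|)$ with $a_0\in C_c^\infty(SE)$. This gives the estimates in (ii) and (iii) for $a=|a_0|^2$, and by uniform approximation for $0\leq a\in C_c(SE)$. Consequently $\nu(O\times SF)\leq\beta^2|F|^{1/s'}\lambda(O)^{1/s}$ for relatively compact open sets $O\subset SM_1$ and $F\subset M_2$. This proves the first assertion of (ii). The estimates then extend to bounded Borel functions with compact support by bounded a.e.\ approximation, and to all $a$ by monotone convergence.

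For (iv) use Lemma~\ref{l:dual} with $a=\chi(|\xi|)$ over $K$ and $b=f(y)\chi_1(|\eta|)$. Here $\chi_1\in C_c^\infty(0,\infty)$ equals one on $\supp\chi$, and $0\leq f\in C_c^\infty(F)$ increases to $\one_F$.
\end{proof}

\section{Graphs}\label{S3}

In this section we describe the measure $\nu$ in geometric terms. Write $d=d_1=d_2$.

\begin{thm}\label{t:graphs}
There are Borel sets $D_j\subset M_1$, diffeomorphisms $\psi_j$ from neighbourhoods of $D_j$ onto open subsets of $M_2$, and Borel functions $\rho_j\geq0$ on $SM_1$ which vanish for $x\notin D_j$, where $j\in\Ni$, with the following properties. The graphs of the maps $\psi_j|_{D_j}$ are disjoint, $d\psi_j(x)$ is a linear isometry for all $x\in D_j$, and
\begin{equation}\label{e:rep}
\nu=\sum_j(\Psi_j)_*(\rho_j\lambda),\qquad\Psi_j(x,v)=(x,v,\psi_j(x),d\psi_j(x)v).
\end{equation}
Moreover $\rho_j(x,v)\leq\rho_j^*(x):=\esssup\rho_j(x,\cdot)$ everywhere, and for all $\delta>0$
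\begin{equation}\label{e:mult}
\sum_j|\{\rho_j^*>\delta\}|\leq(\beta^2/\delta)^{s'}|M_2| .
\end{equation}
For $x\in D_j$ put $e_{j,x}=\exp_{\psi_j(x)}\circ\,d\psi_j(x)$. Then almost every $x\in M_1$ satisfies the following.
\begin{subtabel}
\item For every probability density $a$ on $S_xM_1$,
\[
\alpha^p\leq\sum_j\Bigl(\int\rho_j(x,v)a(v)\,dv\Bigr)^s\leq\beta^p .
\]
\item There is an $n\in\Ni$ such that $\max_{j\leq n}\rho_j(x,v)>1/n$ for a.e.\ $v$.
\item Let $j\in\Ni$. For a.e.\ $(v,t)$ such that $\rho_j(x,v)>0$, $t>0$ and $\Phi_t\Psi_j(x,v)$ is defined, there are $l\in\Ni$ and $(x',v')$ with
\[
\Phi_t\Psi_j(x,v)=\Psi_l(x',v'),\qquad\rho_l(x',v')=\rho_j(x,v),
\]
and $de_{j,x}(tv)=d\psi_l(x')\circ d\exp_x(tv)$. In particular $e_{j,x}^*g_2=\exp_x^*g_1$ at $tv$.
\end{subtabel}
\end{thm}

By Theorem~\ref{t:measure}(ii), the image of $\nu$ on $M_1\times M_2$ has a disintegration $\mu_x(dy)\,dx$ with Radon measures $\mu_x$ on $M_2$. The first lemma rests on the mechanism behind Kalton's description \cite{Kal} of operators on $L_r$ with $r<1$.

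\begin{lemma}\label{l:atomic}
The measure $\mu_x$ is purely atomic for a.e.\ $x$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:measure}(iv) and outer regularity, $\int_K\mu_x(F)^r\,dx\leq C_K|F|$ for all relatively compact Borel sets $F$. Take finite partitions $(F_{n,i})_i$ of a compact set $F$ with mesh tending to zero. Fatou's lemma gives $\liminf_n\sum_i\mu_x(F_{n,i})^r<\infty$ for a.e.\ $x$. If the non-atomic part $m$ of $\mu_x$ charges $F$, then however
\[
\sum_im(F_{n,i})^r\geq m(F)\bigl(\max_im(F_{n,i})\bigr)^{r-1}\to\infty .\qedhere
\]
\end{proof}

Invariance under the flow forces the atoms to lie on smooth graphs.

\begin{lemma}\label{l:smooth}
Let $D\subset M_1$ be a Borel set with $|D|>0$, and let $\psi\colon D\to M_2$ be a Borel map with $\mu_x(\{\psi(x)\})>0$ for all $x\in D$. Then on a subset $D'$ of positive measure $\psi$ agrees with a diffeomorphism $\tilde\psi$ between open sets. Moreover, $w=d\tilde\psi(x)v$ for $\nu$-a.e.\ $(x,v,y,w)$ over the graph of $\psi|_{D'}$.
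\end{lemma}

\begin{proof}
We may assume that $D$ and $\psi(D)$ lie in small relatively compact convex balls. The set $P$ of points of $SM_1\times SM_2$ over the graph of $\psi$ satisfies $0<\nu(P)<\infty$. The flow is continuous and preserves $\nu$, so
\begin{equation}\label{e:stay}
\lim_{t\to0}\nu\{\zeta\in P:\Phi_t\zeta\notin P\}=0 .
\end{equation}
If $t>0$ is small and both $\zeta=(x,v,y,w)$ and $\Phi_t\zeta$ lie in $P$, then $x'=\exp_x(tv)$ lies in $D$ and
\begin{equation}\label{e:dist}
d_{M_2}(\psi(x),\psi(x'))=d_{M_1}(x,x'),
\end{equation}
since both sides equal $t$. Under $\nu\otimes dt$ the distribution of $(x,x')$ is absolutely continuous, by Theorem~\ref{t:measure}(ii). Hence the set $R$ of pairs in $D\times D$ satisfying \eqref{e:dist} has positive measure.

The tuples $(x,x_1,\dots,x_d)$ with $(x,x_i)\in R$ for all $i$ then form a set of positive measure. For almost all of them the vectors $\exp_x^{-1}x_i$ are linearly independent. By Fubini's theorem we can fix $x_1,\dots,x_d$ such that both properties hold for all $x$ in a set $D''$ of positive measure. Define smooth maps from the two balls into $\Ri^d$ by
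\[
\Theta_1(x)=\bigl(d_{M_1}(x,x_i)^2\bigr)_i,\qquad\Theta_2(y)=\bigl(d_{M_2}(y,\psi(x_i))^2\bigr)_i .
\]
On $D''$ one has $\Theta_1=\Theta_2\circ\psi$, and $d\Theta_1$ is invertible. By Sard's theorem $d\Theta_2$ is invertible at $\psi(x)$ for a.e.\ $x\in D''$. Countably many local inverses of $\Theta_2$ cover its regular points. So $\psi$ agrees with a diffeomorphism $\tilde\psi=\Theta_2^{-1}\circ\Theta_1$ on a set $D'$ of positive measure.

Finally apply \eqref{e:stay} to the set $P'$ over the graph of $\psi|_{D'}$. There are $t_n\downarrow0$ such that a.e.\ point of $P'$ is mapped into $P'$ by $\Phi_{t_n}$ for all large $n$. This implies $\tilde\psi(\exp_xt_nv)=\exp_yt_nw$, whence $w=d\tilde\psi(x)v$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:graphs}]
The Borel set $\{(x,y):\mu_x(\{y\})>0\}$ has countable sections. By the Lusin--Novikov theorem it is a countable disjoint union of Borel graphs. Lemmas~\ref{l:atomic} and~\ref{l:smooth}, an exhaustion argument and Theorem~\ref{t:measure}(ii) give \eqref{e:rep} with $\bar\rho_j>0$ on $D_j$. For a.e.\ $x\in D_j$ the quadratic form $|d\psi_j(x)v|^2-|v|^2$ vanishes on a set of directions of positive measure. Hence it vanishes identically. After changes on null sets, $d\psi_j$ is isometric on all of $D_j$ and $\rho_j\leq\rho_j^*$. In particular $\psi_j|_{D_j}$ preserves measure, and
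\begin{equation}\label{e:T}
Ta(y)=\sum_{j\,:\,y\in\psi_j(D_j)}\overline{\rho_ja}\,(\psi_j^{-1}(y)).
\end{equation}
The points $\psi_j^{-1}(y)$ in this sum are distinct, because the graphs are disjoint.

Suppose that a set $F$ of finite positive measure lies in $n$ of the sets $\psi_j(\{\rho_j^*>\delta\})$. After shrinking $F$, the corresponding $n$ sets $\psi_j^{-1}(F)$ are disjoint. For $x\in\psi_j^{-1}(F)$ let $a(x,\cdot)$ be the normalized indicator of $\{\rho_j(x,\cdot)>\delta\}$, and let $a=0$ elsewhere. Then $Ta\geq n\delta$ on $F$ and $\|\bar a\|_s^s=n|F|$. So $n\delta\leq\beta^2n^{1/s}$, which proves \eqref{e:mult}.

(i). Let $a\geq0$ be a Borel function on $SM_1$ with $\bar a\in L_s$. For a countable Borel partition $(E_i)$ of $M_1$, Theorem~\ref{t:measure}(ii) gives
\[
\alpha^p\int\bar a^s\leq\int\sum_i\bigl(T(\one_{E_i}a)\bigr)^s\leq\beta^p\int\bar a^s .
\]
The middle integrand is at most $(Ta)^s$. As the mesh tends to zero, it converges a.e.\ to the sum of the $s$-th powers of the terms in \eqref{e:T}. Therefore
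\[
\alpha^p\int\bar a^s\leq\int\sum_j(\overline{\rho_ja})^s\leq\beta^p\int\bar a^s .
\]
Since $a$ may be multiplied by the indicator of any Borel subset of $M_1$, the same inequalities hold a.e.\ for the integrands. Using a Borel orthonormal frame we obtain (i), for a.e.\ $x$, for a countable $L_1$-dense set of densities. The upper bound extends to all densities by Fatou's lemma. It shows that $a\mapsto(\int\rho_j(x,\cdot)a)_j$ is continuous from $L_1$ into $\ell_s$. So the lower bound extends as well.

(ii). Suppose that (i) holds at $x$ and (ii) fails. Let $a_n$ be the normalized indicator of the set where $\max_{j\leq n}\rho_j(x,\cdot)\leq1/n$. The vectors $(\int\rho_j(x,\cdot)a_n)_j$ are bounded in $\ell_s$ and tend to zero in each coordinate, hence weakly. So they have convex combinations of arbitrarily small norm. This contradicts the lower bound in (i).

(iii). Fix $t$ and let $\phi_t$ be the geodesic flow of $M_1$. Let $P_l$ be the set of $(x,v)$ with $\rho_j(x,v)>0$ and $\Phi_t\Psi_j(x,v)\in\Psi_l(SM_1|_{D_l})$. By invariance of $\nu$, the sets $P_l$ cover almost all $(x,v)$ under consideration. For Borel $P\subset P_l$, Liouville's theorem gives
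\[
\int_P\rho_j\,d\lambda=\nu(\Psi_jP)=\nu(\Psi_l\phi_tP)=\int_P\rho_l\circ\phi_t\,d\lambda .
\]
The first two identities now follow from Fubini's theorem. For fixed $x$, the smooth maps $e_{j,x}$ and $\psi_l\circ\exp_x$ agree on the set of those $tv$ which belong to the index $l$. Hence their differentials agree a.e.\ on this set.
\end{proof}

\section{Coverings and isometries}\label{S4}

We now pass from the measurable information in Theorem~\ref{t:graphs} to isometries of open sets. Call $x\in M_1$ {\bf good} if it satisfies (i)--(iii) of that theorem. Good points are dense.

\begin{lemma}\label{l:cones}
Let $x$ be good. There are $t_0>0$ and a finite covering of $S_xM_1$ by closed sets $\Omega_j$ with non-empty interior, where $x\in D_j$, such that $e_{j,x}^*g_2=\exp_x^*g_1$ at $tv$ for all $v\in\Omega_j$ and $t\in[0,t_0)$. If both manifolds are complete, one can take $t_0=\infty$.
\end{lemma}

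\begin{proof}
Take $n$ as in Theorem~\ref{t:graphs}(ii) and consider the $j\leq n$ with $x\in D_j$. Choose $t_0$ such that $\exp_x$ and these $e_{j,x}$ are defined on the ball of radius $t_0$. Let $\Omega_j$ be the closed set of all $v$ for which the identity holds for every $t\in[0,t_0)$. By Theorem~\ref{t:graphs}(iii) it contains a.e.\ $v$ with $\rho_j(x,v)>0$. So the union of the $\Omega_j$ is closed and has full measure, and is therefore the whole sphere. This remains true if the nowhere dense ones are discarded.
\end{proof}

Thus, for each of these $j$, the map $e_{j,x}\circ\exp_x^{-1}$ is a local isometry on a small open geodesic cone with vertex $x$.

\begin{proof}[\bf Proof of Theorem~\ref{t:main}]
If $p<2$, replace $U$ by $(U^t)^{-1}$, which acts on $L_{p'}$. Complexification does not change the norms of operators on $L_p$. So we may assume that $p>2$, and the previous results apply to both $U$ and $U^{-1}$.

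\smallskip

{\bf I.} The dimensions agree by Theorem~\ref{t:measure}. The points of $M_1$ with a neighbourhood isometric to an open subset of $M_2$ form an open set. By Lemma~\ref{l:cones} its closure contains every good point. The assertion for $M_2$ follows by symmetry.

\smallskip

{\bf II.} We may assume that $M_2$ is analytic. Let $x$ be good. The tensor $G=\exp_x^*g_1$ is smooth on $T_xM_1$, the tensors $G_j=e_{j,x}^*g_2$ are analytic, and finitely many of the closed sets $\{G=G_j\}$ cover $T_xM_1$. Hence the closures of their interiors cover it. If two such closures meet, then the corresponding analytic tensors have the same Taylor series at a point, and so they coincide. By connectedness $G=G_j$ everywhere for some $j$. Thus each normal ball about a good point admits a local isometry into $M_2$. These balls cover $M_1$. Since isometries between analytic manifolds are analytic, $M_1$ is analytic.

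An isometry between connected open subsets of two complete simply connected analytic manifolds extends to a global isometry \cite[Corollary~VI.6.4]{KN}. So the manifolds have a common universal covering $X$. Write $\pi_i\colon X\to M_i=\Gamma_i\backslash X$.

Now suppose that the manifolds are compact. Fix a good point $x$, a lift $\tilde x$, and $n$ as in Theorem~\ref{t:graphs}(ii). Identify $T_{\tilde x}X$ with $T_xM_1$. If $j\leq n$ and $\rho_j^*(x)>0$, then the analytic tensors $G$ and $G_j$ agree on a set of positive measure, hence everywhere. So there is an isometry $\gamma_j$ of $X$ with $\pi_2\gamma_j\exp_{\tilde x}=e_{j,x}$. The map $\exp_{\tilde x}$ is onto, maps null sets to null sets, and has a null set of critical values. By Theorem~\ref{t:graphs}(ii) and (iii), almost every $z\in X$ therefore has the following property: there are $j\leq n$ and $l$ such that $\rho_l^*(\pi_1z)>1/n$ and the maps $\pi_2\gamma_j$ and $\psi_l\pi_1$ have the same $1$-jet at $z$.

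Choose $z$ such that all points of $\Gamma_1z$ have this property and such that $\rho_l^*(\pi_1z)>1/n$ for only finitely many $l$. This is possible by \eqref{e:mult}. Then only finitely many pairs $(j,l)$ occur on $\Gamma_1z$. If the same pair occurs at $\gamma z$ and $\gamma'z$, then the local isometries $\pi_2\gamma_j\gamma$ and $\pi_2\gamma_j\gamma'$ have the same $1$-jet at $z$. Hence they coincide, and
\[
\gamma'\gamma^{-1}\in\Lambda_j:=\Gamma_1\cap\gamma_j^{-1}\Gamma_2\gamma_j .
\]
So $\Gamma_1$ is covered by finitely many cosets of the groups $\Lambda_j$. By Neumann's lemma \cite{Neu}, in any such covering one of the subgroups has finite index. The corresponding manifold $\Lambda_j\backslash X$ is compact and covers both $M_1$ and $M_2$.

\smallskip

{\bf III.} We may assume that $M_2$ is somewhere asymmetric, with open set $O$. By Statement~I there is an isometry $\tau$ from a connected open set $O_1\subset M_1$ onto an open subset of $O$. By the choice of $O$, every local isometry from an open subset of $O_1$ into $M_2$ is a restriction of $\tau$. So if $x\in O_1$ is good, all the maps $e_{j,x}\circ\exp_x^{-1}$ from Lemma~\ref{l:cones} have the same $1$-jet at $x$ as $\tau$. Therefore
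\begin{equation}\label{e:ambrose}
(\exp_{\tau(x)}\circ\,d\tau(x))^*g_2=\exp_x^*g_1\quad\mbox{on }T_xM_1 .
\end{equation}
By continuity this holds for all $x\in O_1$.

Consider the space of germs of local isometries from $M_1$ into $M_2$, and let $N$ be the component containing the germs of $\tau$. It is Hausdorff, by unique continuation of isometries. So it is a Riemannian manifold for which the source and target maps $\pi_i\colon N\to M_i$ are local isometries. We regard $O_1$ as a subset of $N$.

Let $c\colon[0,b)\to N$ be a geodesic with $c(0)\in O_1$ and $b<\infty$. Then $c_1=\pi_1c$ extends to $\Ri$. Conjugate points are isolated, so there is a small $t>0$ such that $x=c(t)$ lies in $O_1$ and is not conjugate to $c_1(b)$ along $c_1$. Invert $\exp_x$ near $(b-t)\dot c_1(t)$. By \eqref{e:ambrose}, the map $f=\exp_{\tau(x)}\circ\,d\tau(x)\circ\exp_x^{-1}$ is a local isometry near $c_1(b)$. The maps $\pi_i$ commute with the exponential maps. Hence $c(t')$ is the germ of $f$ at $c_1(t')$ for all $t'<b$ close to $b$, and $c$ extends beyond $b$. By the Hopf--Rinow theorem $N$ is complete, and so $\pi_1$ and $\pi_2$ are coverings.

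There is only one germ over each point of $O_1$. Hence $\pi_1$ is an isometry and $M_1$ covers $M_2$. By \eqref{e:int} the manifolds are isospectral, so their volumes agree by Weyl's law. The covering thus has one sheet.

\smallskip

{\bf IV.} Alspach \cite{Als} proved that for $p\neq2$ and $\varepsilon>0$ there is a $\kappa>1$ such that each isomorphism $U$ between $L_p$-spaces with $\|U\|=1$ and $\|U^{-1}\|<\kappa$ lies within distance $\varepsilon$ of a linear isometry $J$. Let $\kappa_p$ correspond to $\varepsilon=1/3$ and normalize $U$. Then $\alpha\geq2/3$, and $J$ is surjective since $\|U^{-1}(U-J)\|\leq1/2$. By the Banach--Lamperti theorem \cite{Lam} there is a Borel bijection $\tau$ between subsets of full measure of $M_1$ and $M_2$, preserving null sets in both directions, with $J\one_E=\one_{\tau(E)}J$. Hence $\|\one_{M_2\setminus\tau(E)}U\one_E\|\leq1/3$.

Partition $M_1$, up to a null set, into open sets, and let $E(x)$ be the one containing $x$. Apply Theorem~\ref{t:measure}(iii) to each of them and add the $s$-th powers. With \eqref{e:T} this gives
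\[
\int\sum_{j\,:\,\psi_j(x)\notin\tau(E(x))}\overline{\rho_ja}(x)^s\,dx\leq3^{-p}\int\bar a^s ,
\]
where only indices with $x\in D_j$ are counted. Let the mesh tend to zero, use Fatou's lemma, and localize as in the proof of Theorem~\ref{t:graphs}(i). For a.e.\ $x$ and all probability densities $a$ we obtain
\[
\sum_{j\,:\,\psi_j(x)\neq\tau(x)}\Bigl(\int\rho_j(x,v)a(v)\,dv\Bigr)^s\leq3^{-p}.
\]
Compare this with Theorem~\ref{t:graphs}(i). For a.e.\ $x$ there is an index $j(x)$ with $x\in D_{j(x)}$ and $\psi_{j(x)}(x)=\tau(x)$. It is unique since the graphs are disjoint. Moreover,
\[
\rho_{j(x)}(x,v)^s\geq(2^p-1)3^{-p}>3^{-p}\ \mbox{ for a.e.\ }v,\qquad\rho_l^*(x)^s\leq3^{-p}\ \mbox{ for }l\neq j(x).
\]
So in Theorem~\ref{t:graphs}(iii) the index $j(x)$ leads to the index $j(x')$ almost everywhere. It follows that, for a.e.\ $x$, the map $e_{j(x),x}\circ\exp_x^{-1}$ is a local isometry on each normal ball about $x$ and agrees a.e.\ with $\tau$ there. These balls cover $M_1$. Hence $\tau$ agrees a.e.\ with a local isometry $M_1\to M_2$. This map is a covering by completeness, and it is injective outside a null set. Therefore it is an isometry.
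\end{proof}

\section{A counterexample}\label{S5}

In this section we construct two non-isomorphic metrics such that each geodesic of one has a neighbourhood isometric to a neighbourhood of a geodesic of the other. The Penrose--Lifshits billiards \cite{FK} are based on a related idea. The main work is to assemble these partial isometries into an exact similarity on $L_p$. The notation is independent of the previous sections. Until the last paragraph the scalars are complex, and $p\in(1,\infty)$ is fixed.

Let $H_0\geq0$ be the Laplacian on $\Ri^3$. For a smooth compactly supported field $k$ of real symmetric matrices put $H_k=-\divv e^k\nabla$. If $k$ has trace zero, then $H_k$ is the Laplace--Beltrami operator of the metric $e^{-k}$, whose measure is Lebesgue measure.

Let $\ca$ be the algebra of properly supported classical pseudodifferential operators of order zero which commute with $H_0$ and are bounded on $L_p$. We refer to \cite[Chapter~18]{Hor} for the calculus, and write $\WF(A)$ for the microsupport. We say that $A$ {\bf vanishes on} a set $\cl$ of lines if $x+\Ri\xi\notin\cl$ for all $(x,\xi)\in\WF(A)$.

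\begin{prop}\label{p:perturb}
Let $k$ and $k'$ be matrix fields as above. Suppose that $A\in\ca$ vanishes on the set of lines which meet $\supp(k-k')$. Then for small $\varepsilon>0$ there are bounded operators $A_\varepsilon$ on $L_p(\Ri^3)$ such that $\|A_\varepsilon-A\|=O(\varepsilon)$ and
\[
A_\varepsilon\,e^{-tH_{\varepsilon k}}=e^{-tH_{\varepsilon k'}}A_\varepsilon\qquad(t>0).
\]
\end{prop}

We correct a parametrix by a stationary formula of the kind used by Yajima \cite{Yaj} for wave operators. Let $\lambda$ range over $[0,\infty)\cup i[0,\infty)$, so that $z=\lambda^2$ ranges over $\Ri$. Let $R_0=R_0(\lambda)$ be convolution with $G_\lambda(x)=e^{i\lambda|x|}/(4\pi|x|)$, and let $R_0^*$ be its formal adjoint. Integrals of operators are understood as forms on test functions. Fix a ball $\Omega$ centred at the origin and write $\jap{x}=(1+|x|^2)^{1/2}$. Two estimates are needed.

\begin{lemma}\label{l:free}
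Let $Q$ be a pseudodifferential operator of order one with kernel supported in $\Omega\times\Omega$. Then $\int_\Ri R_0QR_0^*\,dz$ is bounded on $L_p$, and its norm is bounded by a symbol seminorm of $Q$.
\end{lemma}

\begin{proof}
By Plancherel's theorem the operator is $2\pi\Gamma(Q)$, where
\[
\Gamma(Q)=\int_0^\infty e^{-itH_0}Qe^{itH_0}\,dt .
\]
Expand the right symbol of $Q$ in a Fourier series in the space variable. This gives $Q=\sum_nm_n(D)f_n$, where the $f_n$ are test functions with a common compact support and polynomially growing seminorms, and the $m_n$ are symbols of order one with rapidly decreasing seminorms. One has $\Gamma(m(D)f)=m(D)\Gamma(f)$. By Mikhlin's theorem it therefore suffices to bound $\Gamma(f)$ and $\partial_j\Gamma(f)$ on $L_p$ by a seminorm of $f$.

On $L_2$ these bounds follow from the local smoothing estimate \cite{KY}: for $\chi\in C_c^\infty(\Ri^3)$,
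\[
\int_\Ri\|\chi e^{itH_0}\varphi\|_{H^{1/2}}^2\,dt\leq C\|\varphi\|_2^2 .
\]
Insert the kernel $(4\pi it)^{-3/2}e^{i|x-y|^2/4t}$ of $e^{-itH_0}$ and substitute $1/(4t)$ for $t$. Off the diagonal the kernel of $\Gamma(f)$ is then found to be $F(x-y,|x|^2-|y|^2)$, where
\[
F(u,\tau)=\frac1{4\pi^3}\int_0^\infty te^{it\tau}\hat f(2tu)\,dt .
\]
The function $F$ is homogeneous of degree $-2$. Each derivative of order $m$ has the form $\int_0^\infty t^{1+m}e^{it\tau}\phi(tu)\,dt$ with a Schwartz function $\phi$. This is bounded on the unit sphere of $\Ri^4$: directly if $|u|\geq1/2$, and after $m+2$ integrations by parts if $|\tau|\geq1/2$. So the derivatives of order $m$ are $O(|(u,\tau)|^{-2-m})$.

Give $\Ri^3$ the metric $\varrho(x,y)=|(x-y,|x|^2-|y|^2)|$. Its balls are comparable to intersections of Euclidean balls with spherical shells, and their Lebesgue measure satisfies
\[
V(x,t)\asymp\begin{cases}t^3/\jap{x}&\mbox{if }t\leq\jap{x},\\ t\jap{x}&\mbox{if }\jap{x}\leq t\leq\jap{x}^2,\\ t^{3/2}&\mbox{if }t\geq\jap{x}^2.\end{cases}
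\]
In particular the measure is doubling and $V(x,t)\leq C\min(t^2,t^3/\jap{x})$. Let $K$ be the kernel $F$ of $\Gamma(f)$ or the kernel $\partial_{u_j}F+2x_j\partial_\tau F$ of $\partial_j\Gamma(f)$. With $\varrho=\varrho(x,y)$ we get
\[
|K(x,y)|\leq C(\varrho^{-2}+\jap{x}\varrho^{-3})\leq C/V(x,\varrho).
\]
If $x$ or $y$ is moved over a $\varrho$-distance $t\leq\varrho/2$, then $K$ changes by at most
\[
Ct(\varrho^{-3}+\jap{x}\varrho^{-4})\leq Ct/(\varrho\,V(x,\varrho)).
\]
An $L_2$-bounded operator with such a kernel is bounded on $L_p$, by the Calder\'on--Zygmund theorem on spaces of homogeneous type \cite[Chapter~III]{CW}.
\end{proof}

\begin{lemma}\label{l:rest}
Let $N(\lambda)$ be operators on $L_2(\Omega)$, of class $C^2$ on each of the two half-lines, with $\|\partial_\lambda^jN(\lambda)\|\leq\jap{\lambda}^{-3}$ for $j\leq2$. Then $\int_\Ri R_0NR_0^*\,dz$ is bounded on $L_p$, with a bound depending only on $p$ and $\Omega$.
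\end{lemma}

\begin{proof}
The kernel is $\int(N(\lambda)\overline{G_\lambda(y-\cdot)},\overline{G_\lambda(x-\cdot)})\,2|\lambda|\,|d\lambda|$. For real $\lambda$ the function $e^{-i\lambda|x|}G_\lambda(x-\cdot)$ and its $\lambda$-derivatives are $O(\jap{x}^{-1})$ in $L_2(\Omega)$. On this half-line integrate by parts twice; the first boundary term vanishes because of the factor $\lambda$. For imaginary $\lambda$ use $\|G_\lambda(x-\cdot)\|_{L_2(\Omega)}\leq C\jap{x}^{-1}e^{-|\lambda|d(x,\Omega)}$. In both cases the contribution is bounded by a multiple of
\[
K(x,y)=\jap{x}^{-1}\jap{y}^{-1}\jap{|x|-|y|}^{-2}.
\]
Polar coordinates give $\int K(x,y)\jap{y}^{-\theta}dy\leq C_\theta\jap{x}^{-\theta}$ for $0<\theta<1$. Now apply Schur's test with a small negative power of $\jap{x}$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:perturb}]
Write $H=H_{\varepsilon k}=H_0+V$ and $H'=H_{\varepsilon k'}=H_0+V'$. Choose $L$ such that $k$ and $k'$ are supported in $\{|x|<L\}$. All estimates below are uniform for small $\varepsilon$.

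\smallskip

{\bf Step 1.} We construct the parametrix. The commutator $[H,A]=[V,A]$ has a compactly supported kernel and is $O(\varepsilon)$ as an operator of order one. Its microsupport lies in the part of $\WF(A)$ over $\supp k$. As $\varepsilon\to0$, the bicharacteristics of $H$ converge to straight lines, uniformly on bounded time intervals. So they leave $\{|x|\leq L\}$ in both time directions, and they do not return. By compactness and the hypothesis, the forward flow-out of the above part of $\WF(A)$ lies, for all small $\varepsilon$, in a fixed closed conic set $\cf$ with two properties: $\cf$ has no point over $\supp(k-k')$, and $x\cdot\xi\geq|x||\xi|/2$ on $\cf\cap\{|x|\geq2L\}$.

Solve $[H,B]=-[H,A]$ modulo smoothing operators by integrating the successive transport equations along the bicharacteristics from time $-\infty$. The integrals are over locally bounded intervals. The homogeneous terms so obtained are supported in the flow-out, depend smoothly on $\varepsilon$, and vanish for $\varepsilon=0$. Asymptotic summation gives an operator $B$ of order zero with symbol supported in $\cf$. Both $B$ and the smoothing remainder are locally $O(\varepsilon)$.

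Take $\chi\in C_c^\infty(\Ri^3)$ with $\chi=1$ on $\{|x|\leq4L\}$, and put $\tilde A=A+\chi B\chi$. Then $\|\tilde A-A\|=O(\varepsilon)$ on $L_p$. By the two properties of $\cf$,
\[
E:=H'\tilde A-\tilde AH=(H'-H)\tilde A+[H,\tilde A]=Q+Q_0 ,
\]
where $Q$ and $Q_0$ have kernels compactly supported in $\Omega\times\Omega$ for a fixed large ball $\Omega$, and are as follows. The kernel of $Q_0$ is $O(\varepsilon)$ in $C^\infty$. The operator $Q$ is $O(\varepsilon)$ as an operator of order one, its kernel is supported in $\{|x|,|y|\geq3L\}$, and it is uniformly microsupported in $\{x\cdot\xi\geq|x||\xi|/2\}$.

\smallskip

{\bf Step 2.} We need the outgoing resolvent $R=(H-z-i0)^{-1}$. On $L_2(\Omega)$ one has
\[
R=R_0T,\qquad T=(I+VR_0)^{-1}=I-VR=I-TVR_0 .
\]
We claim that $T$ exists and $\|T\|\leq C\jap{\lambda}^2$. For $|\lambda|\leq1$ this follows from a Neumann series. For $|\lambda|\geq1$ it follows from the interior elliptic estimate, once $R$ is uniformly bounded on $L_2(\Omega)$. If $\lambda$ is imaginary, this bound comes from the spectral theorem. If $\lambda$ is real, it is contained in \cite[Theorem~2.5]{GPS}. That theorem gives existence and uniqueness of the outgoing solution, and a bound depending only on $\Omega$, whenever the coefficient matrix $a$ satisfies $a-(x\cdot\nabla)a\geq1/2$.

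The $\lambda$-derivatives of $VR_0$ are $O(\jap{\lambda}^2)$ on $L_2(\Omega)$. Hence the derivatives of $T$ are polynomially bounded. The same holds for the operators $R'$ and $T'$ associated with $H'$. Moreover, on test functions
\begin{equation}\label{e:expand}
R=P+(z+i)^{-n}R(H+i)^n,\qquad P=-\sum_{j=0}^{n-1}(z+i)^{-j-1}(H+i)^j ,
\end{equation}
for all $n$. So $R\varphi$ and $R^*\varphi$ are $O(|z|^{-1})$ in $H^1_\loc$ if $\varphi$ is a test function, and
\[
Y=\frac i{2\pi}\int_\Ri R'ER^*\,dz
\]
converges as a form on test functions. By Stone's formula and \eqref{e:expand}, the spectral measure of $H$ for two test functions $\varphi,\psi$ has a continuous rapidly decreasing density. Therefore $\int_{-m}^m(R\varphi,\psi)\,dz\to i\pi(\varphi,\psi)$ as $m\to\infty$, and similarly for $R'$. It follows that
\begin{equation}\label{e:comm}
(Y\varphi,H'\psi)-(YH\varphi,\psi)=\frac i{2\pi}\lim_{m\to\infty}\int_{-m}^m((ER^*-R'E)\varphi,\psi)\,dz=(E\varphi,\psi).
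\end{equation}

\smallskip

{\bf Step 3.} We show that $\|Y\|=O(\varepsilon)$ on $L_p$. First,
\[
R'QR^*=R_0(Q+N)R_0^*,\qquad N=-T'(V'R_0Q)T^*-(TVR_0Q^*)^* .
\]
Let $|x|\leq L$ and $|y|>2L$, and let $\lambda$ be real and positive. The function $\overline{G_\lambda(x-y)}$ is smooth there, and it oscillates in $y$ with frequency $\xi=-\lambda(y-x)/|y-x|$. Since $y\cdot\xi<0$, these frequencies stay away from the microsupports of $Q$ and $Q^*$. By non-stationary phase the kernels of $V'R_0Q$ and $VR_0Q^*$, with all their $\lambda$-derivatives, are $O(\varepsilon\jap{\lambda}^{-\infty})$. For imaginary $\lambda$ the same is true by exponential decay. So Lemmas~\ref{l:free} and~\ref{l:rest} show that the contribution of $Q$ is $O(\varepsilon)$.

Next insert \eqref{e:expand} on both sides of $Q_0$. The term $P'Q_0P^*$ is $O(\varepsilon\jap{z}^{-2})$ and has a smooth kernel with fixed compact support. Its integral is therefore $O(\varepsilon)$ on $L_p$. In the other three terms write $R=R_0T$ and $P=R_0(H_0-z)P$, and likewise for $R'$ and $P'$. Each of them contains a factor $(z\pm i)^{-n}$. If $n$ is large, Lemma~\ref{l:rest} applies and again gives $O(\varepsilon)$.

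Finally put $A_\varepsilon=\tilde A-Y$. By \eqref{e:comm}, $(A_\varepsilon H\varphi,\psi)=(A_\varepsilon\varphi,H'\psi)$ for all test functions. These form a core for $H$ on $L_p$ and for $H'$ on $L_{p'}$. Hence $A_\varepsilon$ intertwines the semigroups.
\end{proof}

To apply the proposition we need elements of $\ca$. If $m$ is smooth on $\Ri^3\setminus\{0\}$ and homogeneous of degree zero, multiply the convolution kernel of $m(D)$ by a radial test function which equals one near the origin. This gives an element $[m]\in\ca$ which equals $m(D)$ modulo smoothing operators. We also need a cut-off in the position of a line.

\begin{lemma}\label{l:cutoff}
Let $b\in\Ri^3$ and $r>0$. There is an $X_b\in\ca$ such that $I-X_b$ vanishes on the lines at distance at most $r$ from $b$, and $X_b$ vanishes on the lines at distance greater than $3r$ from $b$.
\end{lemma}

\begin{proof}
Let $G=\Ri^3\rtimes SO(3)$ be the group of motions, with Lie algebra $\Ri^6$. Take a smooth function $\theta$ with $\theta=1$ on $[0,2r]$ and $\theta=0$ on $[3r,\infty)$. Then $\omega(\xi,m)=\theta(|m-b\times\xi|/|\xi|)$ is even, smooth and homogeneous of degree zero on $\Ri^6\setminus\{0\}$. Let $\kappa$ be its inverse Fourier transform, multiplied by a cut-off which equals one near the origin and has small support. Define
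\[
(X_b\varphi)(x)=\int\kappa(Z)\,\varphi(\exp(Z)x)\,dZ .
\]
This operator is properly supported and commutes with $H_0$. Under $\varphi\mapsto(g\mapsto\varphi(g0))$ it becomes a restriction of a right invariant pseudodifferential operator of order zero on the unimodular group $G$, with compactly supported convolution kernel. That operator is bounded on $L_p(G)$, by local boundedness and a covering with bounded overlap. So $X_b$ is bounded on $L_p(\Ri^3)$.

For given $x$, use $\exp(Z)x-x$ and the rotational part of $\exp(Z)$ as coordinates in the integral. Classical conormal distributions are invariant under changes of coordinates \cite[Section~18.2]{Hor}. Integrating out the rotational part shows that $X_b$ is a classical pseudodifferential operator of order zero, and that each term of its symbol at $(x,\xi)$ depends linearly on derivatives of $\omega$ at $(\xi,x\times\xi)$. The choice $\omega=1$ would give the identity. Since $|(x-b)\times\xi|/|\xi|$ is the distance from $b$ to $x+\Ri\xi$, the lemma follows.
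\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:counter}]
Let $a=e_1$, $b=e_2$ and $c=2e_1$. Consider the group $\{1,\sigma,\rho,\sigma\rho\}$, where
\[
\sigma=\diag(1,-1,1),\qquad\rho=\diag(1,-1,-1).
\]
It acts on functions by composition. Let $\cl_a$, $\cl_b$ and $\cl_c$ be the sets of lines at distance at most $r$ from $a$, from $\{b,-b\}$ and from $c$. They are invariant under the group.

\smallskip

{\bf Step 1.} We construct an invertible operator commuting with $H_0$. Choose a smooth real function $\theta$ on $\Ri^3\setminus\{0\}$, homogeneous of degree zero, odd in $\xi_2$ and even in $\xi_1$ and $\xi_3$, such that $\theta=0$ near $(1,1,0)$ and $\theta=\pi/2$ near $(2,1,0)$. Put
\[
J=i[\cos\theta]\sigma+[\sin\theta]\rho,\qquad X=X_b+X_{-b}-X_bX_{-b}.
\]
Both $\sigma$ and $\rho$ commute with $[\cos\theta]$ and anticommute with $[\sin\theta]$. Hence $J^2=-I$ modulo smoothing operators. Fix $r$ so small that $\sin\theta$ vanishes near the directions of those lines in $\cl_a$ which pass within $3r$ of $b$ or $-b$, and $\cos\theta$ vanishes near the directions of the corresponding lines in $\cl_c$.

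The formal sums $\sum_ggA_g$ with $A_g\in\ca$ form an algebra. For an invariant set of lines, the sums whose coefficients all vanish on it form an ideal. Modulo the ideal of $\cl_a$ one has $XJ\in\sigma\ca$. Modulo the ideal of $\cl_c$ one has $XJ\in\rho\ca$. Modulo the ideal of $\cl_b$ one has $XJ=J$ and $J^2=-I$.

By approximating $e^{\pi\zeta/2}$ we find a polynomial $f$ with $f(\pm i)=\pm i$ and without zeros in the disc $|\zeta|\leq\|XJ\|$, the norm being taken on $L_p$. Then
\[
U_0=f(XJ)=\sum_ggA_g
\]
is invertible on $L_p$. Since $\zeta^2+1$ divides $f(\zeta)-\zeta$, one has $U_0=J$ modulo the ideal of $\cl_b$. We conclude that $A_1$ vanishes on $\cl_b$, $A_\sigma$ vanishes on $\cl_c$, $A_\rho$ vanishes on $\cl_a$, and $A_{\sigma\rho}$ vanishes on all three sets.

\smallskip

{\bf Step 2.} We define the metrics. For a small $\delta\in(0,r/2)$ put
\[
a'=a+\delta e_3,\qquad c_\pm=c\pm\delta(e_2+e_3),\qquad P_\pm=\{a',c_+,c_-,\pm b\}.
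\]
The sets $P_+$ and $P_-$ are not congruent. Indeed, a congruence has to preserve the close pair $\{c_+,c_-\}$, fix $a'$ and send $b$ to $-b$. Since $|a'-c_+|\neq|a'-c_-|$ it fixes $c_+$. But $|b-c_+|\neq|b+c_+|$. So we can fix $\delta'\in(0,\delta/10)$ such that no set congruent to $P_-$ comes within $2\delta'$ of every point of $P_+$. Take $0\leq\phi\in C_c^\infty(0,\delta')$ with $\phi\neq0$, and put
\[
k_0(x)=\phi(|x|)\Bigl(\frac{3xx^T}{|x|^2}-I\Bigr),\qquad k_\pm=\sum_{y\in P_\pm}k_0(\cdot-y),\qquad g_\pm=e^{-\varepsilon k_\pm}.
\]
The field $k_0$ has trace zero and is equivariant under $O(3)$. So for a group element $g$ the operator $gH_{\varepsilon k_-}g$ is obtained in the same way from the set $gP_-$. This set differs from $P_+$ only at $\pm b$ if $g=1$, only near $c$ if $g=\sigma$, and only near $a$ if $g=\rho$. By Step~1, Proposition~\ref{p:perturb} applies to each of the four operators $A_g$. It gives operators $A_{g,\varepsilon}$ which intertwine the semigroups of $H_{\varepsilon k_+}$ and $gH_{\varepsilon k_-}g$. Then $U=\sum_ggA_{g,\varepsilon}$ intertwines the heat semigroups of $g_+$ and $g_-$. Since $\|U-U_0\|=O(\varepsilon)$, it is invertible for small $\varepsilon$.

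\smallskip

{\bf Step 3.} We show that the metrics are not isomorphic. In polar coordinates $e^{-\varepsilon k_0}$ is the metric $e^{-2\varepsilon\phi(t)}dt^2+e^{\varepsilon\phi(t)}t^2d\omega^2$. At a maximum of $\phi$ the tangential sectional curvature is $(1-e^{3\varepsilon\phi})e^{-\varepsilon\phi}t^{-2}\neq0$. So this metric is not flat.

Suppose that $\tau\colon(\Ri^3,g_+)\to(\Ri^3,g_-)$ is an isometry. Outside a large ball it is a Euclidean isometry $\gamma$. Let $K$ be the union of the closed balls of radius $\delta'$ about the points of $P_+$ and of $\gamma^{-1}P_-$. Each component of $K$ contains at most one ball from each family, so $\Ri^3\setminus K$ is connected. On this set $\tau$ and $\gamma$ are both local isometries from $g_+$ to $g_-$. Hence they agree there. So $\gamma^{-1}\tau$ maps each component of $K$ onto itself, and it is an isometry from $g_+$ to $\gamma^*g_-$. As curvature is preserved, a component containing a ball from the first family also contains one from the second. This contradicts the choice of $\delta'$, and proves the theorem for complex scalars.

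\smallskip

{\bf Step 4.} For real scalars write $U=U_1+iU_2$ and $U^{-1}=W_1+iW_2$ with real operators. Both $U_1$ and $U_2$ intertwine the semigroups. The Hilbert transform $\mathcal H$ is a real bounded operator on $L_p(\Ri)$ which commutes with the heat semigroup and satisfies $\mathcal H^2=-I$. Hence $U_1\otimes I+U_2\otimes\mathcal H$ intertwines the heat semigroups of the product metrics $g_\pm+dx_4^2$ on the real space $L_p(\Ri^4)$, and its inverse is $W_1\otimes I+W_2\otimes\mathcal H$. By uniqueness of the de Rham decomposition \cite[Section~IV.6]{KN} and Step~3, the two products are not isomorphic.
\end{proof}

\end{document}
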